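\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\EE{{\mathbb E}}
\def\h{{\mathfrak h}}
\def\HH{{\mathfrak H}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cG{{\mathcal G}}
\def\x{{\mathbf x}}
\def\Hi{{\mathsf H}}
\def\fin{\begin{flushright}{\it Q.E.D.}\end{flushright}}

\begin{document}

\title{Stable Dynamics in the Anti-de Sitter Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Klein-Gordon equation in the Poincar\'e patch of the Anti-de Sitter universe, in any dimension and for any Bessel index $\nu\geq1$. We work in the spaces of non-normalizable fields that Bachelot introduced for the gravitational waves of $AdS^5$ ($\nu=2$). We solve the Cauchy problem for all complex values of the boundary parameters, find the exact rate of exponential growth, and determine all the unitary dynamics and all the stable ones. Stable dynamics exist if and only if $\nu<5/2$, and with real parameters if and only if $\nu<2$. In $AdS^5$ every real choice has a growing mode, contrary to what had been claimed. An explicit family of complex choices has a positive conserved energy, and for exactly these the boundary field is asymptotic to a massless graviton, as Bachelot conjectured for stable dynamics.
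\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e patch of $AdS^N$, $N=d+2\geq3$, is the manifold $\RR_t\times\RR^d_\x\times]0,\infty[_z$ with the metric $z^{-2}(dt^2-d\x^2-dz^2)$. In terms of $\Phi=z^{-d/2}u$, the equation $\square_gu+\mathsf m^2u=0$ reads
\begin{equation}\label{eq}
(\partial_t^2-\Delta_\x+P)\Phi=0,\qquad P:=-\partial_z^2+\frac{\nu^2-\frac14}{z^2},\qquad \nu^2=\mathsf m^2+\frac{(N-1)^2}{4}.
\end{equation}
When $\nu\geq1$ the hamiltonian is essentially self-adjoint in $L^2$, so this space carries a single dynamics, the Friedrichs one \cite{BF,IW}. For the gravitational waves of $AdS^5$ we have $\nu=2$, and $L^2$ excludes the massless graviton $\phi(t,\x)z^{-3/2}$, where $\phi$ is a free wave. Using the super-singular perturbations of Kurasov \cite{K}, Bachelot \cite{B} built Hilbert spaces that contain it. His fields behave as
\begin{equation}\label{exp5}
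\Phi=\phi_2z^{-\frac32}+\phi_1z^{\frac12}+\phi_0z^{\frac52}\log z+\phi_{-1}z^{\frac52}+o(z^{\frac52}),\qquad z\to0,
\end{equation}
and obey the boundary condition
\begin{equation}\label{bc5}
\phi_{-1}+\alpha_0\phi_0+\alpha_1\phi_1+\alpha_2\phi_2=0.
\end{equation}
His main theorem \cite[Theorem 4.1]{B} gives a well-posed unitary dynamics for $\alpha$ in a certain proper subset of $\RR^3$. (We always refer to the arXiv version of \cite{B}.) We answer two questions that this theorem raises.

\smallskip
{\it(i)} What happens for the other values of $\alpha$, and for the other masses and dimensions? We show that the Cauchy problem is well posed for every $\nu\geq1$ and all complex parameters. We compute the optimal exponent of growth, and we give a necessary and sufficient condition for unitarity.

\smallskip
{\it(ii)} Which dynamics are stable? With $\gamma$ denoting Euler's constant, it is stated in \cite{B} that the energy is positive when
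\begin{equation}\label{old}
\alpha_2=0<\alpha_1,\qquad-\tfrac12-\tfrac32\log2<\alpha_0+\tfrac12\log\alpha_1<\tfrac14-\tfrac12\log2-\gamma,
\end{equation}
and it is conjectured that $\phi_2$ is then asymptotic to a free wave. However, a constant is missing from the eigenvalue equation used there (see the end of Section 4), and we shall see that {\it every} real $\alpha$ has an exponentially growing mode. So the existence of a stable dynamics containing the graviton has to be examined again. We prove that such dynamics do exist, with complex $\alpha$. We find all of them, and we show that the conjectured behaviour characterizes them.

\smallskip
Several earlier works are close to ours. Singular perturbations of $P$ are realized in Pontryagin spaces by Dijksma and Shondin \cite{DS}, and in Hilbert spaces by Kurasov and Luger \cite{KL}. The characteristic function $D$ used below, a power or a logarithm plus a polynomial, belongs to this theory; see also \cite{DGR}. For $1\leq\nu<2$ and real parameters, Andrade and Marolf \cite{AM} analyse the modes and their renormalized Klein-Gordon norms. For $1<\nu<2$ they notice the real family without tachyon that reappears in Theorem \ref{list}. For $\nu<1$, where everything takes place in $L^2$, Derezi\'nski and Richard \cite{DR} diagonalize $P$ with complex boundary conditions. Our Theorem \ref{spec} is a counterpart of their result for $\nu\geq1$.

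The idea of the proof is to describe a field by its most singular coefficient. The Laplace transform of this coefficient is a Cauchy integral divided by $D$. Its jump across the continuous spectrum diagonalizes the hamiltonian, as in Carleman's method for singular integral equations \cite{Mus}, and no symmetry is needed. Stability then means that $D$ has no zero. By the argument principle this forces a certain real function to vanish many times, and a second contour integral limits the number of its zeros.

Here is our main result in the case of $AdS^5$; the general statement is Theorem \ref{main}, completed by Theorem \ref{list}. The problem (\ref{eq}), (\ref{bc5}) is well posed for all $\alpha\in\CC^3$. It has a conserved energy that controls $\nabla_{t,\x}\Phi$ if and only if $\alpha_2=0$ and the function
\begin{equation}\label{w5}
w(s)=\frac{8\alpha_1}{s}-2\alpha_0-\log\frac s4+\frac32-2\gamma
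\end{equation}
is purely imaginary at two points $0<s_1<s_2$, with $|w(s_1)|<\pi<|w(s_2)|$. An example is
\begin{equation}\label{ex}
\alpha=\left(\tfrac34-\gamma+4i,\ -\tfrac14\log2+i,\ 0\right).
\end{equation}
Thus stability forces the presence of the graviton. For general $\nu\geq1$, stable dynamics exist exactly when $\nu<5/2$. Hence five is the largest dimension in which the gravitational waves ($\mathsf m=0$) have one. At the spectral level, this threshold persists for Poincar\'e invariant differential boundary conditions of arbitrary order (Theorem \ref{nogo}).

\section{Super-singular perturbations of the Bessel operator}

Throughout, $\nu\geq1$, $n$ is the integer part of $\nu$, and $\Omega:=\CC\setminus[0,\infty[$. Powers and logarithms of $-\lambda$, $\lambda\in\Omega$, are the principal ones. For a function $F$ on $\Omega$ we write $F_\pm(s):=F(s\pm i0)$, $s>0$. We put
$$
\cH^k:=L^2\left(]0,\infty[,\,s^\nu(1+s)^kds\right),\qquad c_\nu:=\frac{4^{-\nu}}{\Gamma(\nu)\Gamma(\nu+1)},
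$$
and we normalize the Hankel transform as follows:
$$
\cJ h(z):=\frac{2^{-\nu}\sqrt z}{\Gamma(\nu)}\int_0^\infty J_\nu(z\sqrt s)h(s)s^{\frac\nu2}ds.
$$
Then $(2\nu c_\nu)^{-1/2}\cJ$ is unitary from $\cH^0$ onto $L^2(0,\infty)$, and it carries the multiplication by $s$ into the Friedrichs extension $A_F$ of $P$. Since $\cH^{n+2}\subset L^1(s^\nu ds)$ and $|J_\nu(y)|\leq(y/2)^\nu/\Gamma(\nu+1)$, dominated convergence gives
\begin{equation}\label{trace}
\lim_{z\to0}z^{-\nu-\frac12}\cJ h(z)=c_\nu\int_0^\infty h(s)s^\nu ds,\qquad h\in\cH^{n+2}.
\end{equation}
If $\varphi\in C_0^\infty(]0,\infty[_z)$, then $\cJ^{-1}\varphi$ belongs to every $\cH^k$. So for $h$ in any $\cH^{-k}$ we can define a distribution $\cJ h$ on $]0,\infty[$ by
\begin{equation}\label{dual}
\langle\cJ h,\varphi\rangle:=2\nu c_\nu\int_0^\infty h\,(\cJ^{-1}\varphi)\,s^\nu ds,
\end{equation}
and $P\cJ h=\cJ(sh)$. We apply (\ref{trace}) to $\varphi$ and to $(A_F-\lambda)^{-1}\varphi$, recalling that the resolvent has the kernel $\sqrt{zz'}I_\nu(z\sqrt{-\lambda})K_\nu(z'\sqrt{-\lambda})$ for $z<z'$. We obtain
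\begin{equation}\label{el}
\cJ1=0,\qquad\cJ\frac1{s-\lambda}=e_\lambda(z):=\frac{2^{1-\nu}}{\Gamma(\nu)}(-\lambda)^{\frac\nu2}\sqrt z\,K_\nu(z\sqrt{-\lambda}),\quad\lambda\in\Omega.
\end{equation}
By formulas 10.25.2, 10.27.4 and 10.31.1 of \cite{NIST} we have, locally uniformly in $\lambda$,
\begin{equation}\label{expe}
e_\lambda(z)=\sum_{j=0}^n\lambda^j\omega_j(z)+c_\nu M(\lambda)z^{\nu+\frac12}+o(z^{\nu+\frac12}),\qquad z\to0.
\end{equation}
Here $\omega_j=\frac{\Gamma(\nu-j)}{4^jj!\,\Gamma(\nu)}z^{2j+\frac12-\nu}$ if $j<\nu$, $\omega_n=-2c_nz^{n+\frac12}\log z$ if $\nu=n$, and
\begin{equation}\label{M}
M(\lambda)=\begin{cases}-\dfrac{\pi}{\sin\pi\nu}(-\lambda)^\nu,&\nu\neq n,\\[2mm]-\lambda^n\left(\log(-\lambda)+\gamma_n\right),&\nu=n,\end{cases}
\qquad\gamma_n:=2\gamma-2\log2-\sum_{j=1}^n\frac1j.
\end{equation}
In both cases $M_\pm(s)=m(s)\pm i\pi s^\nu$, where $m(s)=-\pi\cot(\pi\nu)s^\nu$ in the first case and $m(s)=-s^n(\log s+\gamma_n)$ in the second.

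We turn to the functional framework. Let $\mathcal R$ be the space of rational functions of $s$ that vanish at infinity and have no pole in $[0,\infty[$. For $r\in\mathcal R$ we write $r=\sum_{j\geq0}a_j(r)s^{-j-1}$ near infinity. Then $r\in\cH^k$ if and only if $a_j(r)=0$ whenever $2j+1\leq\nu+k$. Hence, by Vandermonde's determinant,
$$
\h_k:=\cH^{n+k}+\mathcal R=\cH^{n+k}\oplus\bigoplus_{j=1}^{l}\CC\frac1{s+j},\qquad l=\begin{cases}n,&k=-1,0,\\n+1,&k=1,2.\end{cases}
$$
We give $\h_k$ the Hilbert norm of this direct sum. The forms $a_0,\dots,a_{l-1}$, extended by zero on $\cH^{n+k}$, are continuous on $\h_k$.

\begin{Lemma}\label{frame}
The map $\cJ$ is injective on $\h_{-1}$, so we may identify $\psi$ with $\cJ\psi$. The operator $P$ is bounded from $\h_k$ to $\h_{k-2}$ for $k=1,2$, and
\begin{equation}\label{P}
P\psi=s\psi-a_0(\psi),\qquad a_j(P\psi)=a_{j+1}(\psi),\quad j<n.
\end{equation}
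There is a continuous linear form $b$ on $\h_2$ such that, for $\psi\in\h_2$,
\begin{equation}\label{exp}
\cJ\psi(z)=\sum_{j=0}^na_j(\psi)\omega_j(z)+c_\nu b(\psi)z^{\nu+\frac12}+o(z^{\nu+\frac12}),\qquad z\to0.
\end{equation}
We have $b(h)=\int_0^\infty hs^\nu ds$ for $h\in\cH^{n+2}$, and $b(e_\lambda)=M(\lambda)$.
\end{Lemma}

{\it Proof of Lemma \ref{frame}.} The formulas follow from (\ref{trace}), (\ref{el}) and (\ref{expe}). Suppose that $\cJ(h+r)=0$ with $h\in\cH^{n-1}$ and $r\in\mathcal R$. Then $\cJ r\in L^2$. Since $\omega_j\notin L^2(0,1)$ exactly when $2j+1\leq\nu$, the corresponding $a_j(r)$ vanish. So $r\in\cH^0$, and $h+r=0$ because $\cJ$ is injective on $\cH^0$.
\fin

For $\nu=2$, $\cH^k$ corresponds to the radial functions of $H^k(\RR^6)$, and the $\h_k$ are the spaces of \cite{B} with equivalent norms (see Lemmas 2.2 and 3.1 there). We shall often use the identity
\begin{equation}\label{taylor}
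\frac1{s-\sigma}=\sum_{j=1}^l\frac{(1+\sigma)^{j-1}}{(1+s)^j}+\frac{(1+\sigma)^l}{(1+s)^l(s-\sigma)}.
\end{equation}
With $l=n+1$ it shows that $\lambda\mapsto e_\lambda$ is holomorphic from $\Omega$ to $\h_2$. If $\nu>1$, it also shows that $e_\lambda$ converges in $\h_2$ as $\lambda\to0^-$. The limit is $e_0:=1/s$, which represents the graviton profile $z^{\frac12-\nu}$.

Let $p(\lambda)=\sum_{j=0}^np_j\lambda^j$ be a complex polynomial. We define
$$
B_p:=b+\sum_{j=0}^np_ja_j,\qquad\mathfrak d_p:=\{\psi\in\h_2;\ B_p\psi=0\},
$$
and we let $A_p$ be the operator $P$ in $\h_0$ with domain $\mathfrak d_p$. Up to a factor, $B_p\psi=0$ is the general linear relation between the coefficients of (\ref{exp}) that involves $b$. The relations without $b$ are satisfied by the Friedrichs solutions with $C_0^\infty$ data, and we leave them aside, as in \cite{B}. We define the characteristic function $D$ and the function $w$ by
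$$
D(\lambda):=B_pe_\lambda=M(\lambda)+p(\lambda),\qquad w(s):=\frac{m(s)+p(s)}{s^\nu},\qquad\text{so that}\quad D_\pm=s^\nu(w\pm i\pi).
$$
The function $D$ continues analytically across both sides of the cut, and near $0$ and $\infty$ one of its terms dominates. So it has finitely many zeros in $\Omega$.

For $f\in\h_0$ and $\lambda\in\Omega$, the function $f/(s-\lambda)$ lies in $\h_2\cap\ker a_0$. We put
$$
C_f(\lambda):=B_p\left(\frac f{s-\lambda}\right),\qquad F_f(\lambda):=-\frac{C_f(\lambda)}{D(\lambda)}.
$$
By (\ref{P}), the solutions in $\h_2$ of $(P-\lambda)\psi=f$ are the functions $(f+c)/(s-\lambda)$, $c\in\CC$. Therefore the zeros of $D$ are eigenvalues of $A_p$, and at the other points of $\Omega$
\begin{equation}\label{res}
(A_p-\lambda)^{-1}f=\frac f{s-\lambda}+F_f(\lambda)e_\lambda,\qquad a_0\left((A_p-\lambda)^{-1}f\right)=F_f(\lambda).
\end{equation}
In particular $A_p$ is closed. Explicitly, for $h\in\cH^n$ and $\mu\in\Omega$,
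\begin{equation}\label{C}
C_h(\lambda)=\int_0^\infty\frac{h(s)s^\nu}{s-\lambda}ds,\qquad C_{e_\mu}(\lambda)=\frac{D(\lambda)-D(\mu)}{\lambda-\mu}.
\end{equation}
So for every $f\in\h_0$ the boundary values of $C_f$ exist in $L^2_{loc}(]0,\infty[)$, and
\begin{equation}\label{jump}
C_{f,+}-C_{f,-}=2\pi is^\nu f.
\end{equation}
When $f\in C_0^\infty(]0,\infty[_z)$, (\ref{dual}) gives an expression independent of $p$:
\begin{equation}\label{Cz}
C_f(\lambda)=\frac1{2\nu c_\nu}\int_0^\infty f(z)e_\lambda(z)dz.
\end{equation}

We call $p$ {\it regular} if $D_+$ and $D_-$ have no zero in $]0,\infty[$ and, in the case $\nu>1$, $(p_0,p_1)\neq(0,0)$. For regular $p$, let $E$ be the finite dimensional space spanned by the following functions: the $(s-\lambda)^{-j}$, where $\lambda\in\Omega$ is a zero of $D$ of multiplicity at least $j\geq1$; and $e_0$, when $\nu>1$ and $p_0=0$. Since $B_p\partial_\lambda^je_\lambda=D^{(j)}(\lambda)$ and $B_pe_0=p_0$, $E$ is a subspace of $\mathfrak d_p$, invariant under $A_p$. Finally we put
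$$
\cL_k:=L^2\left((1+|w|^2)s^\nu(1+s)^{n+k}ds\right),\quad\Hi\rho(s):=\mathrm{p.v.}\!\int_0^\infty\frac{\rho(\sigma)}{s-\sigma}d\sigma,\quad W\rho:=\Hi\rho-w\rho.
$$

\begin{Theorem}\label{spec}
(1) Let $p$ be regular. The map $(\rho,y)\mapsto W\rho+y$ is an isomorphism from $\cL_k\oplus E$ onto $\h_k$ for $k=0,1$, and from $\cL_2\oplus E$ onto $\mathfrak d_p$. The space $\cL_0$ is continuously embedded in $L^1(ds)$, and
\begin{equation}\label{inter}
a_0(W\rho)=\int_0^\infty\rho\,ds\quad(\rho\in\cL_0),\qquad A_pW\rho=W(s\rho)\quad(\rho\in\cL_2).
\end{equation}

(2) For arbitrary $p$ the following assertions are equivalent:
\begin{itemize}
\item[(a)] $A_p$ is self-adjoint for some equivalent hermitian product on $\h_0$;
\item[(b)] $|\Im\lambda|\,|C_h(\lambda)|\lesssim|D(\lambda)|\,\|h\|_{\cH^n}$ uniformly in $\lambda\in\Omega$ and $h\in\cH^n$;
\item[(c)] $p$ is regular and the zeros of $D$ in $\Omega$ are real and simple.
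\end{itemize}
\end{Theorem}

{\it Proof of Theorem \ref{spec}.} Let $p$ be regular. As $s\to0$, $|w|$ is comparable to $s^{-\nu}$ if $p_0\neq0$. If $p_0=0$, it is comparable to $s^{1-\nu}$ for $\nu>1$ and to $|\log s|$ for $\nu=1$. As $s\to\infty$, $w$ has a real limit if $\nu\neq n$, and $w\sim-\log s$ if $\nu=n$. It follows that
\begin{equation}\label{comp}
|w\pm i\pi|^2\asymp1+|w|^2\quad\text{on }]0,\infty[.
\end{equation}
We fix $k\in\{0,1\}$ and set
$$
l:=n+k,\qquad u:=s^\nu(1+s)^{-l},\qquad v:=(1+|w|^2)u.
$$

\begin{Lemma}\label{hilb}
The function $(u+1/v)(1+s)^{-2}$ is integrable. The operator $\Hi$ is bounded from $L^2(v)$ to $L^2(u)$, and from $L^2(1/u)$ to $L^2(1/v)$.
\end{Lemma}

{\it Proof of Lemma \ref{hilb}.} Near $0$ we have $1/v\lesssim s^{\nu-2}$ if $\nu>1$, and $1/v\lesssim(s\log^2s)^{-1}$ if $\nu=1$. Near infinity $u\asymp s^\beta$, with $\beta:=\nu-l\in[-1,1[$. If $\beta=-1$, then $\nu=n$ and $v\asymp s^{-1}\log^2s$. This gives the integrability.

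We have $u\leq v$, and both weights are comparable to constants on dyadic intervals, uniformly. So the part $s/2\leq\sigma\leq2s$ of the integral defining $\Hi$ is bounded in both cases, by the unweighted $L^2$ theory applied on each dyadic interval. The rest is dominated by $2s^{-1}\int_0^s|\rho|\,d\sigma+2\int_s^\infty|\rho|\,d\sigma/\sigma$. By Muckenhoupt's criterion \cite{Muc}, these two Hardy operators are bounded from $L^2(v)$ to $L^2(u)$ if and only if
$$
I_1(r):=\int_r^\infty\frac{u\,ds}{s^2}\int_0^r\frac{ds}v\qquad\text{and}\qquad I_2(r):=\int_0^ru\,ds\int_r^\infty\frac{ds}{s^2v}
$$
are bounded on $]0,\infty[$. Replacing $(u,v)$ by $(1/v,1/u)$ merely exchanges $I_1$ and $I_2$.

Let $r\to0$. Both factors of $I_1$ are bounded if $\nu>1$; they are $O(|\log r|)$ and $O(1/|\log r|)$ if $\nu=1$. The factors of $I_2$ are $O(r^2)$ and $O(r^{-2})$. Let $r\to\infty$. The factors of $I_1$ are $O(r^{\beta-1})$ and $O(r^{1-\beta})$. Those of $I_2$ are $O(r^{1+\beta})$ and $O(r^{-1-\beta})$ if $\beta>-1$; they are $O(\log r)$ and $O(1/\log r)$ if $\beta=-1$.
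\fin

{\it Boundedness of $W$.} For $\rho\in\cL_k$, the function $\tilde\rho:=(1+s)^l\rho$ satisfies $\|\tilde\rho\|_{L^2(v)}=\|\rho\|_{\cL_k}$. By (\ref{taylor}),
$$
W\rho=\sum_{j=1}^l\frac1{(1+s)^j}\int_0^\infty(1+\sigma)^{j-1}\rho(\sigma)d\sigma+\frac{\Hi\tilde\rho}{(1+s)^l}-w\rho.
$$
The lemma and the Cauchy-Schwarz inequality give $\int(1+\sigma)^{l-1}|\rho|\,d\sigma\lesssim\|\rho\|_{\cL_k}$. The last two terms are bounded in $\cH^l$ by a multiple of $\|\rho\|_{\cL_k}$. So $W:\cL_k\to\h_k$ is bounded, $\cL_0\subset L^1$, and $a_0(W\rho)=\int\rho\,ds$.

\smallskip
{\it Intertwining.} Let $\rho\in C_0^\infty(]0,\infty[_s)$. As $\epsilon\to0^+$, $\int\rho(\sigma)e_{\sigma+i\epsilon}d\sigma$ tends to $\Hi\rho+i\pi\rho$ pointwise in $s$. The convergence also holds in $\h_2$: in (\ref{taylor}) with $l=n+1$, the contribution of the last term is $O((1+s)^{-n-2})$ uniformly in $\epsilon$. Hence
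$$
B_p(\Hi\rho+i\pi\rho)=\int_0^\infty\rho D_+ds=B_p\big((w+i\pi)\rho\big),
$$
that is, $W\rho\in\mathfrak d_p$. Since $s\Hi\rho=\Hi(s\rho)+\int\rho\,ds$, (\ref{P}) gives $A_pW\rho=W(s\rho)$. This extends to $\rho\in\cL_2$ because $A_p$ is closed. With (\ref{res}) we deduce
\begin{equation}\label{FW}
F_{W\rho}(\lambda)=\int_0^\infty\frac{\rho(s)}{s-\lambda}ds,\qquad\rho\in\cL_0.
\end{equation}

\smallskip
{\it A left inverse.} We put $Uf:=(F_{f,+}-F_{f,-})/2\pi i$. Then $UW\rho=\rho$ by (\ref{FW}). Also $U=0$ on $E$, since $F_f$ is rational for $f\in E$. For $h\in\cH^l$ and $g:=s^\nu h$ we have $\|g\|_{L^2(1/u)}=\|h\|_{\cH^l}$, and (\ref{C}) yields
$$
Uh=-\frac h{w+i\pi}-\frac{\Hi g+i\pi g}{s^\nu(w^2+\pi^2)},\qquad Ue_\mu=-\frac{D(\mu)}{(s-\mu)s^\nu(w^2+\pi^2)}.
$$
By (\ref{comp}), division by $w+i\pi$ is bounded from $\cH^l$ to $\cL_k$, and division by $s^\nu(w^2+\pi^2)$ is bounded from $L^2(1/v)$ to $\cL_k$. So Lemma \ref{hilb} shows that $U:\h_k\to\cL_k$ is bounded.

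\smallskip
{\it The kernel of $U$.} Let $f\in\h_0$ with $Uf=0$. By Morera's theorem, $F_f$ extends holomorphically across $]0,\infty[$. For small and for large $|\lambda|$ we have $|D(\lambda)|\gtrsim|\lambda|$, so (\ref{C}) bounds $|\Im\lambda|\,|F_f(\lambda)|$ by a power of $|\lambda|+|\lambda|^{-1}$. We average the subharmonic function $|F_f|^{1/2}$ over the disc of centre $\lambda$ and radius $|\lambda|/2$, and find that $|F_f|$ itself is bounded by such a power. Thus $F_f$ is rational.

Taking the jump in $C_f=-DF_f$, we get $f(s)=-F_f(s)$ from (\ref{jump}). This rational function vanishes at infinity because $f\in\h_0$. Its poles in $\Omega$ are zeros of $D$, and their orders do not exceed the multiplicities. If $\nu=1$, it has no pole at $0$, because $f\in L^2(]0,1[,s\,ds)$. If $\nu>1$, (\ref{C}) shows that $C_f$ has a finite limit $C_f(0)$ as $\lambda\to0^-$; so a pole at $0$ is simple, and occurs only if $p_0=0$. We conclude that $\ker U=E$.

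Therefore $f-WUf\in E$ for all $f\in\h_k$, and we have the isomorphism for $k=0,1$. It carries $A_p$ into an extension of the operator $s\oplus A_p|_E$ with domain $\cL_2\oplus E$. The two operators have a common resolvent point, so they are equal. This proves (1).

\smallskip
We now prove (2). Under (c), $E$ has a basis of eigenvectors $e_{\lambda_j}$ with $\lambda_j\leq0$. By (1), $A_p$ is self-adjoint for the equivalent norm
\begin{equation}\label{star}
\Big\|W\rho+\sum_jy_je_{\lambda_j}\Big\|_*^2:=\|\rho\|_{\cL_0}^2+\sum_j|y_j|^2.
\end{equation}
Under (a), the resolvent is $O(1/|\Im\lambda|)$, and (b) follows from (\ref{res}). Finally, (b) means that
$$
|D(\lambda)|\gtrsim|\Im\lambda|\left(\int_0^\infty\frac{s^\nu(1+s)^{-n}}{|s-\lambda|^2}ds\right)^{\frac12}.
$$
In particular $|D(\lambda)|\gtrsim|\Im\lambda|$ on bounded sets. This excludes non-real zeros, multiple negative zeros, and the case $\nu>1$, $p_0=p_1=0$. For $s_0>0$ we also get $|D(s_0\pm i\epsilon)|\gtrsim\sqrt\epsilon$, whereas $D_\pm(s_0)=0$ would give $D(s_0\pm i\epsilon)=O(\epsilon)$. So (c) holds.
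\fin

\section{Boundary conditions without growing modes}

Let $\Box:=\partial_t^2-\Delta_\x$. By (\ref{P}), a solution of (\ref{eq}) satisfies $a_j(\Phi)=(-\Box)^ja_0(\Phi)$. So $B_p\Phi=0$ is the case $q=1$, $\deg p\leq n$, of the Poincar\'e invariant condition
\begin{equation}\label{general}
q(-\Box)\,b(\Phi)+p(-\Box)\,a_0(\Phi)=0,
\end{equation}
where $q\neq0$ and $p$ are complex polynomials of arbitrary degrees. A non-zero mode $\varphi(t,\x)e_\lambda(z)$, with $\Box\varphi+\lambda\varphi=0$, satisfies (\ref{general}) if and only if $\lambda$ is a zero of
$$
D:=qM+p.
$$
We call the pair $(q,p)$ {\it stable} if $D$ has no zero in $\Omega$, $D_\pm$ have no zero in $]0,\infty[$ and, in the case $\nu>1$, $(p_0,p_1)\neq(0,0)$. We call $p$ stable when $(1,p)$ is. Theorem \ref{main} will justify this name. We begin with the obstructions, which hold for all degrees.

\begin{Theorem}\label{nogo}
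(1) If $\nu\geq5/2$, no pair is stable. If $3/2\leq\nu<5/2$, every stable pair has $p_0=0$.

(2) Let $p$ and $q$ be real. If $\nu\geq2$, the pair is not stable. If $\nu$ is an integer, $D$ has a zero in $\Omega$.
\end{Theorem}

{\it Proof of Theorem \ref{nogo}.} We first establish two counting formulas. Suppose that $p$ vanishes at $0$ to the exact order $j<\nu$, and set
$$
k:=\deg q,\qquad\mu:=\nu-j,\qquad\sigma:=\max(\nu,\deg p-k)-j,\qquad Y(s):=\frac{|q|^2m+\Re(p\bar q)}{s^j}.
$$
The real function $Y$ extends holomorphically from $]0,\infty[$ to $\CC\setminus]-\infty,0]$. The extension is bounded near $0$ and is $O(|s|^{2k+\sigma}\log|s|)$ at infinity. Whether $\nu$ is an integer or not,
$$
\Im Y(-x+i0)=-\pi\cos(\pi\mu)\,x^\mu|q(-x)|^2,\qquad x>0.
$$
Let $s_1,\dots,s_Z$ be positive zeros of $Y$, each repeated at most as often as its multiplicity. Cauchy's theorem in the slit disc gives, for large $R$,
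\begin{equation}\label{cauchy}
\frac1{2\pi i}\int_{|s|=R}\frac{Y(s)\,ds}{\prod_r(s-s_r)}=(-1)^Z\cos(\pi\mu)\int_0^R\frac{x^\mu|q(-x)|^2}{\prod_r(x+s_r)}dx.
\end{equation}
If $Z>2k+\sigma+1$, the left side tends to $0$ as $R\to\infty$. Hence, counting with multiplicity,
\begin{equation}\label{upper}
\cos\pi\mu\neq0\quad\Longrightarrow\quad Y\text{ has at most }2k+\sigma+1\text{ positive zeros.}
\end{equation}

Suppose in addition that $D_\pm$ do not vanish. Since $D\sim p_j\lambda^j$ at $0$, $D_+/D_-$ has a continuous argument $\theta$ with $\theta(0^+)=0$. We compute
\begin{equation}\label{sin}
D_+\overline{D_-}=|qm+p|^2-\pi^2s^{2\nu}|q|^2+2\pi is^{\nu+j}Y,
\end{equation}
so $\sin\theta$ has the sign of $Y$. The increment of $\arg D$ along the circle $|\lambda|=R$ tends to $2\pi j$ as $R\to0$, and to $2\pi(k+\sigma+j)$ as $R\to\infty$. If $N_0$ is the number of zeros of $D$ in $\Omega$, the argument principle gives
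\begin{equation}\label{levinson}
\theta(\infty)=2\pi(N_0-k-\sigma).
\end{equation}

To prove (1) it suffices to exclude a stable pair with $j\leq1$ and $\mu\geq3/2$. For such a pair $N_0=0$, so $\theta$ takes the value $-r\pi$ for every integer $r$ with $1\leq r<2k+2\sigma$. Thus $Y$ has at least $2k+\lceil2\sigma\rceil-1$ distinct positive zeros.

If $\cos\pi\mu=0$, then $m=0$, and $Y$ is a polynomial of degree at most $2k+\sigma<2k+2\sigma-1$. So $Y=0$ and $\theta$ is constant, which contradicts (\ref{levinson}).

If $\cos\pi\mu\neq0$, then $\sigma\geq\mu>3/2$, and (\ref{upper}) gives $\lceil2\sigma\rceil\leq\sigma+2$. This forces $\sigma=2$. Then $Y$ has exactly $2k+3$ zeros, at which $\theta$ equals $-\pi,\dots,-(2k+3)\pi$. So $\theta$ never takes its limit value $-(2k+4)\pi$, and it approaches this value from above. Hence $Y(s)>0$ for large $s$. But if $\mu=2$, then $Y\sim-|q|^2s^2\log s$. And if $3/2<\mu<2$, then (\ref{cauchy}) with $Z=2k+3$ and $R\to\infty$ shows that $\lim_{s\to\infty}s^{-2k-2}Y(s)<0$. In both cases we have a contradiction.

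For (2), suppose first that $\nu=n$ and that $D$ has no zero in $\Omega$. We may assume $p$ and $q$ coprime. Since $\Im D_\pm=\pm\pi s^\nu q$, the functions $D_\pm$ then have no positive zero. We have $D/q=\lambda^n(Q(\lambda)-\log(-\lambda))$ with $Q$ rational, so $\lambda^nq/D$ tends to $0$ at $0$ and at $\infty$. We integrate $\lambda^{r-1}q/D$, with $r=n$, along the boundary of a slit annulus whose radii tend to $0$ and $\infty$. We obtain
$$
\int_0^\infty\frac{s^{r-1+\nu}q(s)^2}{|D_+(s)|^2}ds=0,
$$
which is absurd. Now let $\nu>2$ be a non-integer, and suppose the pair stable. Then $|D/q|\gtrsim|\lambda|$ near $0$ and $|D/q|\gtrsim|\lambda|^\nu$ near $\infty$, so the same argument applies with $r=2$.
\fin

These obstructions are sharp, already for the conditions of Section 2.

\begin{Theorem}\label{list}
The stable polynomials of degree at most $n$ are exactly the following:
\begin{itemize}
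\item[(S1)] for $\nu=1$: $p=p_1\lambda$ with $|\Im p_1|>\pi$;
\item[(S2)] for $1<\nu<2$: $p=p_1\lambda$ with $p_1\neq0$ and $(\nu-1)\pi<|\arg p_1|\leq\pi$;
\item[(S3)] for $\nu\in[1,\frac32[\,\cup\,[2,\frac52[$: $p=p_{n-1}\lambda^{n-1}+p_n\lambda^n$ such that, for some $0<s_1<s_2$,
\begin{equation}\label{two}
\Re w(s_1)=\Re w(s_2)=0,\qquad|w(s_1)|<\pi<|w(s_2)|.
\end{equation}
\end{itemize}
In particular a stable $p$ exists if and only if $\nu<5/2$, and a real one if and only if $1<\nu<2$.
\end{Theorem}

{\it Proof of Theorem \ref{list}.} If $\nu<2$ and $p_0=0$, then
$$
-\frac{D(\lambda)}\lambda=\log(-\lambda)+\gamma_1-p_1\quad(\nu=1),\qquad-\frac{D(\lambda)}\lambda=\frac{\pi(-\lambda)^{\nu-1}}{|\sin\pi\nu|}-p_1\quad(\nu>1),
$$
and we read off (S1) and (S2). For any other stable $p$ we have $\mu\geq1$ in the notation of the previous proof, and $\mu<3/2$ by Theorem \ref{nogo}. So $j=n-1$, and $\nu$ and $p$ have the form given in (S3), with $p_{n-1}\neq0$. Conversely, for $\nu$ and $p$ of this form, (\ref{two}) implies $p_{n-1}\neq0$, since otherwise $\Re w$ has at most one zero.

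It remains to show that stability is equivalent to (\ref{two}) when $k=0$ and $\sigma=\mu\in[1,3/2[$. In this case $Y=s^\mu\Re w$ is negative for large $s$, and by (\ref{upper}) it has at most two positive zeros, counted with multiplicity. By (\ref{sin}), $\cos\theta$ has the sign of $|w|-\pi$.

Let $p$ be stable, so that $\theta(\infty)=-2\pi\mu$. Then $\theta$ takes the value $-\pi$ at some $s_1$, and the value $-2\pi$ at some $s_2>s_1$. When $\mu=1$ we use here that $\sin\theta<0$ near infinity. This gives (\ref{two}).

Conversely assume (\ref{two}). Then $s_1$ and $s_2$ are the only zeros of $Y$, and they are simple. So $w\pm i\pi$ never vanish, and $\sin\theta$ is successively negative, positive and negative. Together with (\ref{two}), this gives $\theta(s_1)=-\pi$, then $\theta(s_2)=-2\pi$, then $\theta(\infty)\in[-3\pi,-2\pi]$. By (\ref{levinson}), $N_0\leq\mu-1<1$, so $p$ is stable.

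Finally, the points $s_1<s_2$ and the values $w(s_1),w(s_2)$ can be prescribed freely, since they determine $(p_{n-1},p_n)$ through an invertible linear system. So (S3) is never empty. It contains no real $p$, since for real $p$ we would have $w(s_2)=0$.
\fin

\section{Stable dynamics in $AdS^N$}

We consider the equation (\ref{eq}) with the initial data
\begin{equation}\label{data}
\Phi(0)=\Phi_0,\qquad\partial_t\Phi(0)=\Phi_1.
\end{equation}
As in \cite{B}, we use the following spaces of vector valued functions of $\x\in\RR^d$:
$$
\HH_0:=L^2(\h_0),\qquad\HH_1:=L^2(\h_1)\cap H^1(\h_0),\qquad\HH_2:=L^2(\h_2)\cap H^1(\h_1)\cap H^2(\h_0),
$$
$$
\mathfrak D_p:=\{\Phi\in\HH_2;\ B_p\Phi=0\}.
$$
The {\it boundary field} $\phi:=a_0(\Phi)$ is the coefficient of $z^{\frac12-\nu}$. Data are called {\it localized} if they belong to $C_0^\infty(\RR^d\times]0,\infty[)$. We put
$$
\kappa:=\max\left\{\Re\sqrt{-\lambda};\ \lambda\in\Omega,\ D(\lambda)=0\right\},
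$$
with $\kappa:=0$ if $D$ has no zero in $\Omega$. We can now state the main result.

\begin{Theorem}\label{main}
Let $d\geq1$, $\nu\geq1$, and let $p$ be any complex polynomial of degree at most $n$.

(1) For all $(\Phi_0,\Phi_1)\in\HH_1\times\HH_0$, the problem (\ref{eq}), (\ref{data}) has a unique solution
\begin{equation}\label{class}
\Phi\in C^0(\RR_t;\HH_1)\cap C^1(\RR_t;\HH_0)\cap\mathcal D'(\RR_t;\mathfrak D_p).
\end{equation}
For data in $\mathfrak D_p\times\HH_1$ it is a strong solution: $\Phi\in C^0(\RR_t;\mathfrak D_p)\cap C^1(\RR_t;\HH_1)\cap C^2(\RR_t;\HH_0)$. For each $\kappa_1>\kappa$ there is a constant $C$ such that
\begin{equation}\label{est}
\|\Phi(t)\|_{\HH_{k+1}}+\|\partial_t\Phi(t)\|_{\HH_k}\leq Ce^{\kappa_1|t|}\left(\|\Phi_0\|_{\HH_{k+1}}+\|\Phi_1\|_{\HH_k}\right),
\end{equation}
with $k=0$ for all solutions, and with $k=1$ for the strong ones. The exponent is optimal: if $\kappa>0$, some localized data give $\limsup_{t\to\infty}t^{-1}\log\|\phi(t)\|_{L^2}=\kappa$.

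(2) The boundary field vanishes identically only if $\Phi=0$. For non-zero localized data, different $p$ give different solutions, and the support of $\Phi(t)$ lies within distance $|t|$ of the support of the data.

(3) The operator $A_p$ is self-adjoint for an equivalent hermitian product on $\h_0$ if and only if $p$ is regular and the zeros of $D$ in $\Omega$ are real and simple. In this case, writing $\Phi=W\rho+\sum_jy_je_{\lambda_j}$, we have the conserved energy
\begin{equation}\label{energy}
\EE_p:=\int_{\RR^d}\Big(\|\nabla_{t,\x}\rho\|_{\cL_0}^2+\|\sqrt s\rho\|_{\cL_0}^2+\sum_j\left(|\nabla_{t,\x}y_j|^2+\lambda_j|y_j|^2\right)\Big)d\x.
\end{equation}

(4) The following assertions are equivalent:
\begin{itemize}
\item[(a)] $p$ is stable, that is, it belongs to the list of Theorem \ref{list};
\item[(b)] $A_p$ is self-adjoint and non-negative for an equivalent hermitian product on $\h_0$;
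\item[(c)] there is a continuous hermitian form $\EE$ on $\HH_1\times\HH_0$, conserved by the dynamics, with $\EE(\Phi_0,\Phi_1)\gtrsim\|\nabla_\x\Phi_0\|^2_{\HH_0}+\|\Phi_1\|^2_{\HH_0}$;
\item[(d)] every solution satisfies $\sup_t\|\partial_t\phi(t)\|_{L^2}<\infty$;
\item[(e)] for every solution there is a finite energy solution $\phi_G$ of $\Box\phi_G=0$ such that
\begin{equation}\label{conj}
\lim_{|t|\to\infty}\|\nabla_{t,\x}\phi(t)-\nabla_{t,\x}\phi_G(t)\|_{L^2(\RR^d)}=0.
\end{equation}
\end{itemize}
Suppose that they hold. If $\nu>1$ and $p_0=0$, the massless graviton $\phi_Gz^{\frac12-\nu}$ is itself a solution in the class (\ref{class}), its energy $\EE_p$ is $\|\nabla_{t,\x}\phi_G\|_{L^2}^2$, and the Cauchy data of $\phi_G$ are $p_1^{-1}C_{\Phi_0(\x)}(0)$ and $p_1^{-1}C_{\Phi_1(\x)}(0)$. Otherwise $\phi_G=0$.
\end{Theorem}

{\it Proof of Theorem \ref{main}.} A hat denotes the Fourier transform in $\x$. The problem is invariant under $t\mapsto-t$, so it suffices to prove the estimates for $t\geq0$. For $\tau,\zeta\in\CC$ and $\xi\in\CC^d$ we have
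\begin{equation}\label{cone}
\zeta^2=\tau^2+\xi\cdot\xi\quad\Longrightarrow\quad(\Re\tau)^2\leq(\Re\zeta)^2+|\Im\xi|^2,
\end{equation}
because $2(\Re\tau)^2=|\tau^2|+\Re(\tau^2)\leq|\zeta|^2+|\xi|^2+\Re(\zeta^2)-\Re(\xi\cdot\xi)$. We consider in $\HH_1\times\HH_0$ the operator
$$
\cG_p(\Phi,\Psi):=(\Psi,\ \Delta_\x\Phi-P\Phi),\qquad Dom(\cG_p):=\mathfrak D_p\times\HH_1.
$$

{\it The group for regular $p$.} By Theorem \ref{spec} we can write $\Phi=W\rho+y$ with $y$ valued in $E$, and the equation becomes
\begin{equation}\label{diag}
\partial_t^2\hat\rho+(s+|\xi|^2)\hat\rho=0,\qquad\Box y+A_py=0.
\end{equation}
For $k=0,1,2$, the conditions $(1+s+|\xi|^2)^{k/2}\hat\rho\in L^2(\cL_0)$ and $y\in H^k(E)$ describe $\HH_0$, $\HH_1$ and $\mathfrak D_p$ respectively. The first equation defines a strongly continuous group of at most linear growth. If $\lambda$ is an eigenvalue of $A_p|_E$, the roots of $\tau^2+|\xi|^2+\lambda=0$ satisfy $|\Re\tau|\leq\kappa$ by (\ref{cone}), and $1+|\tau|\asymp1+|\xi|$. So the propagator of $\Box+\lambda$ on $H^1\times L^2$ is $O((1+|t|)e^{\kappa|t|})$. We put $A_p|_E$ in triangular form and use Duhamel's formula. We conclude that $\cG_p$ generates a strongly continuous group, bounded by $e^{\kappa|t|}$ times a polynomial in $|t|$.

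\smallskip
{\it The group for arbitrary $p$.} Fix $\kappa_1>\kappa$. On $\Pi:=\{\lambda\in\Omega;\ \Re\sqrt{-\lambda}\geq\kappa_1\}$ we have $|D(\lambda)|\geq\delta(1+|\lambda|)$ for some $\delta>0$. We choose $c\neq p_0$, with $|c|<\delta$, outside the two smooth curves $D_\pm(]0,\infty[)$. Then $\tilde p:=p-c$ is regular, and $D-c$ has no zero in $\Pi$. So the exponent of $\tilde p$ is less than $\kappa_1$.

Take $\eta\in C_0^\infty(]0,\infty[_s)$ with $b(\eta)=1$, and put $T\psi:=\psi-ca_0(\psi)\eta$. This is an automorphism of each $\h_k$, with $T^{-1}\psi=\psi+ca_0(\psi)\eta$ and $B_pT=B_{\tilde p}$. By (\ref{P}),
$$
T^{-1}A_pT=A_{\tilde p}+K,\qquad K\psi:=ca_1(\psi)\eta-ca_0(\psi)s\eta.
$$
The operator $K$ is bounded from $\h_1$ to $\h_0$, and $KT^{-1}=K$. Hence $T^{-1}\cG_pT$ is a bounded perturbation of $\cG_{\tilde p}$, and $\cG_p$ generates a strongly continuous group.

The orbits starting in $Dom(\cG_p)$ are strong solutions. The integral of any orbit against a test function of $t$ belongs to $Dom(\cG_p)$ and depends continuously on the test function, so every orbit satisfies (\ref{class}). Conversely, the mollifications in $t$ of a solution in the class (\ref{class}) are strong solutions, hence orbits. So the solution is itself an orbit, which proves uniqueness.

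\smallskip
{\it The upper bound.} Let $\tau$ be in the resolvent set of $\cG_p$, with $\Re\tau\geq\kappa_1$. Given $X\in\HH_1\times\HH_0$, we put $(\Phi,\Psi):=(\tau-\cG_p)^{-1}X$ and $(\Phi',\Psi'):=(\tau-\cG_{\tilde p})^{-1}X$. The second resolvent is bounded uniformly in $\tau$. By (\ref{cone}), $\lambda:=-\tau^2-|\xi|^2$ lies in $\Pi$. The functions $C_f$ are the same for $p$ and $\tilde p$, so (\ref{res}) gives
$$
\hat\Phi=\hat\Phi'-\frac c{D(\lambda)}a_0(\hat\Phi')e_\lambda.
$$
Now $a_0(e_\lambda)=1$, $a_1(e_\lambda)=\lambda$, and $(1+|\lambda|)/D$ is bounded on $\Pi$. Hence $\|K\Phi\|_{\HH_0}\lesssim\|\Phi'\|_{\HH_1}\lesssim\|X\|$. The identity
$$
T^{-1}(\Phi,\Psi)=(\tau-\cG_{\tilde p})^{-1}\left(T^{-1}X-(0,K\Phi)\right)
$$
then bounds $(\tau-\cG_p)^{-1}$ independently of $\tau$. A resolvent is unbounded near the spectrum, so by connectedness the whole half-plane $\Re\tau\geq\kappa_1$ lies in the resolvent set. By the Gearhart-Pr\"uss theorem \cite[Theorem V.1.11]{EN}, a strongly continuous semigroup on a Hilbert space whose resolvent exists and is uniformly bounded for $\Re\tau>\kappa_1$ is $O(e^{\kappa_1t})$. This is (\ref{est}) for $k=0$. The case $k=1$ follows by using the graph norm of $\cG_p$.

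\smallskip
{\it Optimality.} By (\ref{res}) and (\ref{est}), for almost every $\xi$ and all $\tau$ with $\Re\tau>\kappa$,
\begin{equation}\label{laplace}
\int_0^\infty e^{-\tau t}\hat\phi(t,\xi)dt=-\frac{\tau C_{\hat\Phi_0(\xi)}(\lambda)+C_{\hat\Phi_1(\xi)}(\lambda)}{D(\lambda)},\qquad\lambda=-\tau^2-|\xi|^2.
\end{equation}
Let $\kappa>0$ be attained at the zero $\lambda_0$. We take localized data $\Phi_0=0$, $\Phi_1=\chi(\x)f(z)$, with $\hat\chi(0)\neq0$ and $C_f(\lambda_0)\neq0$; this is possible by (\ref{Cz}). Suppose that $\|\phi(t)\|_{L^2}=O(e^{\kappa_0t})$ with $0<\kappa_0<\kappa$. Then for almost every $\xi$ the left side of (\ref{laplace}) is holomorphic in $\Re\tau>\kappa_0$. For small $\xi$, the right side has the pole $\tau=\sqrt{-\lambda_0-|\xi|^2}$ in this half-plane. This contradiction completes the proof of (1).

\smallskip
{\it Proof of (2).} Formula (\ref{laplace}) also holds for $\phi(-t)$, with $\Phi_1$ replaced by $-\Phi_1$. So $\phi$ determines $C_{\hat\Phi_0}/D$ and $C_{\hat\Phi_1}/D$. If $\phi=0$, the data vanish by (\ref{jump}). For non-zero localized data the numerators do not depend on $p$ and are not both zero, so $\phi$ determines $D$, hence $p$.

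The Friedrichs solution $\Phi_F$ with the same localized data propagates with speed at most one, since the potential is positive. By (\ref{res}) and (\ref{Cz}), the Fourier-Laplace transform of $\Phi-\Phi_F$ is
$$
-\frac1{2\nu c_\nu}\int_0^\infty\frac{e_\lambda(z)e_\lambda(z')}{D(\lambda)}\,(\tau\hat\Phi_0+\hat\Phi_1)(\xi,z')\,dz',\qquad\lambda=-\tau^2-\xi\cdot\xi.
$$
By (\ref{cone}), the fraction is holomorphic in the convex tube $\Re\tau>(\kappa_1^2+|\Im\xi|^2)^{1/2}$. By the asymptotics of $K_\nu$, it is bounded there, locally uniformly in $z,z'$, by a polynomial in $|\tau|+|\xi|$ times
$$
\exp\left(-(z+z')\sqrt{(\Re\tau)^2-|\Im\xi|^2}\right).
$$
In the inversion formula we take $(\Re\tau,\Im\xi)=R(1,\mathbf v)$ with $|\mathbf v|<1$, and we let $R\to\infty$. The inverse transform of the fraction therefore vanishes, as a distribution, where $t<\mathbf v\cdot\x+(z+z')\sqrt{1-|\mathbf v|^2}$. Optimizing in $\mathbf v$, we see that it is supported in $t\geq\sqrt{|\x|^2+(z+z')^2}$. Since $z+z'\geq|z-z'|$, the support property follows.

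\smallskip
{\it Proof of (3) and (4).} Part (3) and the equivalence of (a) and (b) follow from Theorem \ref{spec}, (\ref{star}) and (\ref{diag}). Assume (a). Then $E=\CC e_0$ if $\nu>1$ and $p_0=0$, and $E=\{0\}$ otherwise. So (c) holds with $\EE=\EE_p$. Moreover
$$
\Phi=W\rho+\phi_Ge_0,\qquad\Box\phi_G=0,\qquad\phi-\phi_G=\int_0^\infty\rho\,ds,
$$
the term $\phi_G$ being absent if $E=\{0\}$. Let $\rho_0,\rho_1$ be the Cauchy data of $\rho$, and let $\omega:=\sqrt{s+|\xi|^2}$. By (\ref{diag}), the Fourier transform of each component of $\nabla_{t,\x}(\phi-\phi_G)$ has the form
$$
\sum_\pm\int_0^\infty e^{\pm it\omega}g_\pm(\xi,s)ds,\qquad|g_\pm|\leq\omega|\hat\rho_0|+|\hat\rho_1|\in L^2(\RR^d_\xi;\cL_0)\subset L^2(\RR^d_\xi;L^1(ds)).
$$
For almost every $\xi$ it tends to $0$ as $|t|\to\infty$, by the Riemann-Lebesgue lemma. Dominated convergence in $\xi$ gives (\ref{conj}), so (e) holds. To find the data of $\phi_G$, let $f=W\rho+ye_0$ with $y\in\CC$. By (\ref{FW}), $F_f(\lambda)=\int(s-\lambda)^{-1}\rho\,ds-y/\lambda$. Therefore
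$$
y=-\lim_{\lambda\to0^-}\lambda F_f(\lambda)=\frac{C_f(0)}{p_1}.
$$

Each of (c) and (e) implies (d). Finally assume (d). Then $\|\phi(t)\|_{L^2}=O(1+|t|)$, so $\kappa=0$ by (1). By the Banach-Steinhaus theorem, $\|\partial_t\phi(t)\|_{L^2}\lesssim\|\Phi_1\|_{\HH_0}$ uniformly in $t$ when $\Phi_0=0$. We use (\ref{laplace}) with $\Phi_1=\chi(\x)h$, $h\in\cH^n$, and let $|\hat\chi|^2$ concentrate at $\xi=0$. We get
$$
\left|\frac{\tau C_h(-\tau^2)}{D(-\tau^2)}\right|\lesssim\frac{\|h\|_{\cH^n}}{\Re\tau},\qquad\Re\tau>0.
$$
Since $|\Im(\tau^2)|\leq2|\tau|\Re\tau$, condition (b) of Theorem \ref{spec} holds. So $p$ is regular. As $\kappa=0$, $p$ is stable.
\fin

We now return to the gravitational waves of $AdS^5$.

\begin{Corollary}\label{five}
Let $d=3$, $\nu=2$. For every $\alpha\in\CC^3$ the problem (\ref{eq}), (\ref{bc5}), (\ref{data}) is well posed in $\HH_1\times\HH_0$. Its exponent $\kappa$ is the maximum of $\Re\sqrt x$ over the roots $x\in\CC\setminus]-\infty,0]$ of
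\begin{equation}\label{eig}
\log x+2\alpha_0+2\gamma-2\log2-\frac32+\frac{8\alpha_1}x-\frac{32\alpha_2}{x^2}=0,
\end{equation}
and is zero if there is no root. If $\alpha$ is real, then $\kappa>0$, and (\ref{conj}) fails for some localized data.

The equivalent properties of Theorem \ref{main}(4) hold, with $\phi=\phi_2$, if and only if $\alpha_2=0$ and the function (\ref{w5}) satisfies (\ref{two}). These $\alpha$ form an open subset of $\CC^2\times\{0\}$ that contains (\ref{ex}). For such $\alpha$ and localized data,
$$
\phi_G(0,\x)=\frac1{\alpha_1}\int_0^\infty\Phi_0(\x,z)z^{-\frac32}dz,\qquad\partial_t\phi_G(0,\x)=\frac1{\alpha_1}\int_0^\infty\Phi_1(\x,z)z^{-\frac32}dz.
$$
\end{Corollary}

{\it Proof of Corollary \ref{five}.} We have $c_2=1/32$. Comparing (\ref{exp5}) with (\ref{exp}) gives $a_0=\phi_2$, $a_1=4\phi_1$, $a_2=-16\phi_0$ and $b=32\phi_{-1}$. So (\ref{bc5}) corresponds to
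$$
p(\lambda)=-2\alpha_0\lambda^2+8\alpha_1\lambda+32\alpha_2,
$$
and (\ref{eig}) is the equation $D(-x)=0$. We apply Theorems \ref{nogo}, \ref{list} and \ref{main}, together with (\ref{Cz}). Condition (\ref{two}) is open because $s_1,s_2$ are simple zeros of $\Re w$. For (\ref{ex}) we have $w(s)=(2\log2-8i)(1-1/s)-\log s$, so $w(1)=0$ and $w(2)=-4i$.
\fin

We close with some remarks. Equation (\ref{eig}) differs from the eigenvalue equation of \cite[Proposition 3.2]{B} by the constant $2\gamma-2\log2-\frac32$. In the proof of that proposition, the term $\lambda^2(4\log2+3-4\gamma)/32$ is left out of the coefficient of $z^{5/2}$ in $\sqrt zK_2(\lambda z)$. The effect can be checked directly. When $\alpha_2=0<\alpha_1$, the left side of (\ref{eig}) tends to $+\infty$ at both ends of $]0,\infty[$, and the last inequality of (\ref{old}) says precisely that it is negative at $x=8\alpha_1$. So the dynamics (\ref{old}) have two negative eigenvalues.

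The unitary family of \cite{B} is also not complete among real parameters. If $\alpha$ is real and $\alpha_2=0>\alpha_1$, then $w$ is real and tends to $-\infty$ at both ends, so $\theta(\infty)=0$. By (\ref{levinson}), $D$ has a single zero, which is real by symmetry. These dynamics are therefore unitary by Theorem \ref{main}(3).

A complex boundary condition is a real local condition on the pair $(\Re\Phi,\Im\Phi)$. So the stable dynamics of $AdS^5$ can be read as dynamics of two real fields that are coupled only on the conformal boundary. Their energy (\ref{energy}) is defined through the transform $W$. We do not claim that it has a local density in $z$, and its positivity says nothing about the sign of the renormalized Klein-Gordon norm studied in \cite{AM}. Lastly, for the conditions (\ref{general}) of higher order we have proved only the spectral obstructions of Theorem \ref{nogo}; their Cauchy problem is not treated here.

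\end{document}
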